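\documentclass[12pt]{amsart}

\usepackage{amsmath, amssymb, amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem*{theorem*}{Theorem}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calL}{\mathcal{L}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\wh}[1]{\widehat{#1}}

\title[Internality without Galois theory]{Internality of autonomous differential equations without Galois theory}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{document}

\begin{abstract}
Eagles and Jimenez proved that a rational vector field on affine $k$-space is almost internal to the constants exactly when there are $k$ algebraically independent rational functions, each of which is an eigenfunction of the vector field or has derivative one along it. We give a short proof of their theorem using only commutative and linear algebra. The main step is to show that the cofactor of a first integral defined after base change is the sum of a function of the variables and a function of the new parameters. Their criterion for orthogonality to the constants follows from the same argument.
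\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $F$ be an algebraically closed field of characteristic zero, with the zero derivation. Rational functions $f_1, \dots, f_k \in F(x_1, \dots, x_k)$ determine an autonomous system
\begin{equation}\tag{$\dagger$}\label{sys}
\begin{cases}
y_1' = f_1(y_1, \dots, y_k) \\
\quad \vdots \\
y_k' = f_k(y_1, \dots, y_k)
\end{cases}
\end{equation}
and a vector field $X$, whose Lie derivative is $\calL_X = \sum_i f_i \, \partial/\partial x_i$. The system is \emph{almost internal to the constants} if, once some fixed functions have been adjoined to $F$, its generic solutions depend algebraically on constants of integration.

For $k = 1$, Rosenlicht \cite{Ros74} determined when this happens. The answer for arbitrary $k$ is due to Eagles and Jimenez \cite[Theorem 3.10]{EJ}:

\begin{theorem*}[Eagles--Jimenez]
The generic type $p$ of \eqref{sys} is almost internal to the constants if and only if $F(x_1, \dots, x_k)$ has a transcendence basis $g_1, \dots, g_k$ over $F$ in which each $g_i$ satisfies one of the following:
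\begin{itemize}
\item $\calL_X(g_i) = \lambda_i g_i$, with $\lambda_i \in F$,
\item $\calL_X(g_i) = 1$.
\end{itemize}
Given any such basis, $p$ is weakly orthogonal to the constants if and only if the $\lambda_i$ are linearly independent over $\mathbb{Q}$ and the second case occurs at most once.
\end{theorem*}

The difficulty is to produce the $g_i$. Internality only provides first integrals with coefficients in an unknown differential field $L \supset F$, whereas the $g_i$ must be defined over $F$.

In \cite{EJ}, this descent is achieved through the binding group. The group is shown to be linear by Weil's regularization theorem and Matsumura's theorem on the Albanese morphism. The classification of linear binding groups over constant parameters and Kolchin's theorem on logarithmic differential equations then give the $g_i$ in the weakly orthogonal case. The general case requires a further fibration argument, which uses the non-internality of the pullback of the constants under the logarithmic derivative.

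The closest later work that we know of is by Kumbhakar and Srinivasan. They prove that a unirational differential subfield of a strongly normal extension lies in a Picard--Vessiot extension \cite[Theorem 1.2]{KS1}. In the weakly orthogonal case this gives another route to the $g_i$, which they follow in \cite{KS2} for a family of planar systems. That route also rests on differential Galois theory and the structure of algebraic groups.

The proof given here involves no algebraic group, and does not treat the weakly orthogonal case separately. We take one first integral over $L$ and write it in lowest terms as $P/Q$, with $P, Q \in L[x_1, \dots, x_k]$. As has been known since Darboux, $P$ and $Q$ share a cofactor $Q'/Q$. Our key observation is that this cofactor \emph{splits}:
\[ \frac{Q'}{Q} = \alpha + \beta, \qquad \alpha \in F(x_1, \dots, x_k), \quad \beta \in L. \]
The reason is that the formal flow $\exp(t\delta)$ of the derivation fixes $P/Q$, so it multiplies $Q$ by a unit in a tensor product of two fields, and such a unit is a pure tensor. Once the cofactor splits, the coordinates of $P$ and $Q$ in an $F$-basis of $L$ span a finite dimensional space stable under $\calL_X - \alpha$. The $g_i$ come from the generalized eigenvectors of such operators.

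The ingredients are classical. The description of units goes back to Rosenlicht \cite{Ros61} and Sweedler \cite{Swe} (see also \cite{Jaf}), and we include its short proof. The use we make of it is modeled on its role in the linearization of line bundles under a group action, as in \cite{KKLV}. The map $\exp(t\delta)$ is the Taylor morphism, used systematically by Umemura \cite{Ume}. Everything that we quote without proof is textbook material.

Section \ref{sec: prelim} translates the model-theoretic notions into field theory and proves four standard lemmas. Section \ref{sec: criteria} splits the cofactor and completes the proof of the theorem. The last two sections record by-products: criteria for orthogonality and for internality in Section \ref{sec: applications}, and a non-autonomous version in Section \ref{sec: generalizations}.

\section{Preliminaries}\label{sec: prelim}

\subsection{Model theory}

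All fields have characteristic zero. We fix a saturated differentially closed field $(\calU, \delta)$ containing $F$, write $z' = \delta(z)$, and let $\calC$ be its field of constants, which is algebraically closed. Fields of parameters are small differential subfields of $\calU$. For such a field $M$ we put $C_M = M \cap \calC$. Juxtaposition of subfields denotes their compositum.

The realizations of the generic type $p \in S(F)$ of \eqref{sys} are the solutions $a = (a_1, \dots, a_k)$ that are algebraically independent over $F$. For such an $a$, the map $g \mapsto g(a)$ is an isomorphism of differential fields from $(F(x_1, \dots, x_k), \calL_X)$ to $(F(a), \delta)$. If $L \supset F$ is a differential field, we say that $a$ is \emph{generic over $L$} if it is also algebraically independent over $L$. Such solutions exist by saturation.

In $\calU$, the definable closure of a set is the differential field it generates, algebraic closure and independence are the field-theoretic notions applied to the generated differential fields, and types over $F$ are stationary (see \cite{Mar}). The usual definitions therefore read as follows.

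\begin{definition}
The type $p$ is:
\begin{itemize}
\item \emph{almost $\calC$-internal} if there is a differential field $L \supset F$ such that every $a \models p$ is algebraic over $L\calC$,
\item \emph{$\calC$-internal} if $L$ can be chosen so that every $a \models p$ has its coordinates in $L\calC$,
\item \emph{weakly $\calC$-orthogonal} if every $a \models p$ is algebraically independent over $\calC$,
\item \emph{orthogonal to $\calC$} if, for every differential field $L \supset F$, every solution generic over $L$ is algebraically independent over $L\calC$.
\end{itemize}
\end{definition}

We need one fact from differential algebra.

\begin{fact}\label{fact: disjoint}
Let $M$ be a differential subfield of $\calU$, and $N$ a field with $C_M \subset N \subset M$. Then $M$ and $N\calC$ are linearly disjoint over $N$. In particular, an element of $M$ which is algebraic over $N\calC$ is algebraic over $N$.
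\end{fact}

For $N = C_M$ this is the usual consequence of the Wronskian criterion \cite[Chapter II, Section 1]{Kol}. The general case follows by transitivity of linear disjointness \cite[Chapter VIII, Proposition 3.1]{Lang}.

\subsection{Exponentials and primitives}

We give a name to the functions appearing in the theorem.

\begin{definition}
An element $g$ of a differential field $K \supset F$ is \emph{basic} if $g' = 1$, or if $g' = \lambda g$ for some $\lambda \in F$. We denote by $K_{\mathrm{b}}$ the subfield of $K$ generated by its basic elements.
\end{definition}

Constants are basic, so $F \subset C_K \subset K_{\mathrm{b}}$. The next two lemmas are familiar from linear equations with constant coefficients.

\begin{lemma}\label{lem: finite}
If $W \subset K$ is a finite dimensional $F$-vector space stable under $\delta$, then $W \subset K_{\mathrm{b}}$.
\end{lemma}

\begin{proof}
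As $F$ is algebraically closed, $W$ is spanned by generalized eigenvectors of $\delta$. Let $w$ be one, with eigenvalue $\lambda \in F$, and let $n \geq 0$ be maximal such that $e = (\delta - \lambda)^n w$ is non-zero. Then $e' = \lambda e$, so $e$ is basic, and we are done if $n = 0$.

Suppose that $n \geq 1$. Since $(z/e)' = (z' - \lambda z)/e$ for all $z$, the element $h = w/e$ satisfies $h^{(n)} = 1$. Thus $\tau = h^{(n-1)}$ satisfies $\tau' = 1$. Integrating $n$ times gives $h \in C_K[\tau]$, and so $w = eh \in K_{\mathrm{b}}$.
\end{proof}

\begin{lemma}\label{lem: independence}
Let $e_1, \dots, e_r, \tau_1, \dots, \tau_s$ be non-zero elements of $\calU$ with $e_i' = \lambda_i e_i$, where $\lambda_i \in F$, and $\tau_j' = 1$. They are algebraically independent over $\calC$ if and only if the $\lambda_i$ are linearly independent over $\mathbb{Q}$ and $s \leq 1$.
\end{lemma}

\begin{proof}
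For $m \in \mathbb{Z}^r$, write $e^m = \prod e_i^{m_i}$ and $m \cdot \lambda = \sum m_i \lambda_i$. If $m \neq 0$ and $m \cdot \lambda = 0$, then $e^m \in \calC$. If $s \geq 2$, then $\tau_1 - \tau_2 \in \calC$. So both conditions are necessary.

Assume that they hold. Adding an element if necessary, we may take $s = 1$. Consider a relation $\sum_m A_m(\tau_1) e^m = 0$, where the $A_m$ are polynomials over $\calC$. The term of index $m$ is killed by a power of $\delta - m \cdot \lambda$, and the $m \cdot \lambda$ are pairwise distinct. Generalized eigenspaces are in direct sum, so every $A_m(\tau_1)$ is zero. As $\tau_1$ lies outside the algebraically closed field $\calC$, every $A_m$ is zero.
\end{proof}

\subsection{Units in tensor products}

No derivation appears in this subsection. We begin with the unit theorem of Rosenlicht and Sweedler, in the case of fields.

\begin{lemma}\label{lem: units}
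Let $K_0$ and $L_0$ be field extensions of $F_0$, with $F_0$ relatively algebraically closed in both. Then every unit of $K_0 \otimes_{F_0} L_0$ is a pure tensor.
\end{lemma}

\begin{proof}
Suppose that $uv = 1$. Fix an $F_0$-basis $(e_i)$ of $L_0$, and write $u = \sum u_i \otimes e_i$ and $v = \sum v_j \otimes e_j$.

Let $\calO$ be a valuation ring of $K_0$ containing $F_0$, with maximal ideal $\mathfrak{m}$. In characteristic zero, our hypothesis means that $L_0$ is a regular extension of $F_0$, so $(\calO/\mathfrak{m}) \otimes_{F_0} L_0$ is a domain \cite[Chapter V, \S 17]{Bou}. Choose $r$ among the $u_i$, and $s$ among the $v_j$, of least valuation. Then $u/r$ and $v/s$ lie in $\calO \otimes_{F_0} L_0$ and have non-zero images in that domain. The same is therefore true of their product $1/rs$. Hence $rs \in \calO$, and so $u_i v_j \in \calO$ for all $i, j$.

The intersection of all such $\calO$ is the algebraic closure of $F_0$ in $K_0$ \cite[Corollary 5.22]{AM}, so $u_i v_j \in F_0$ for all $i,j$. Picking $j$ with $v_j \neq 0$, we get $u = v_j^{-1} \otimes \sum_i u_i v_j e_i$.
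\end{proof}

We will apply this to Laurent series. For any field $M$, put $\wh{M} = M((t))$.

\begin{lemma}\label{lem: laurent}
Let $K$ and $L$ be subfields of a field $M$, linearly disjoint over the algebraically closed field $F$. Let $B$ be the subring of $\wh{M}$ generated by $\wh{K}$ and $\wh{L}$. Then:
\begin{enumerate}
\item multiplication identifies $\wh{K} \otimes_{\wh{F}} \wh{L}$ with $B$,
\item if $u = 1 + u_1 t + u_2 t^2 + \cdots$ is a unit of $B$, then $u_1 \in K + L$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $\sum \kappa_i \ell_i = 0$, where $\kappa_i \in \wh{K}$ and the $\ell_i \in \wh{L}$ are linearly independent over $\wh{F}$. By linear disjointness, any $F$-linear form $\theta : K \to F$ extends to an $L$-linear form $M \to L$. Applied coefficientwise, it gives an $\wh{L}$-linear map $\wh{M} \to \wh{L}$ sending $\wh{K}$ into $\wh{F}$. Thus $\sum \theta(\kappa_i) \ell_i = 0$, and every $\theta(\kappa_i)$ is zero. As $\theta$ is arbitrary, every $\kappa_i$ is zero.

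(2) By Puiseux's theorem, the finite extensions of $\wh{F}$ are the fields $F((t^{1/n}))$. For $n > 1$ there is no $n$-th root of $t$ in $\wh{M}$, so $\wh{F}$ is algebraically closed in $\wh{M}$. By (1) and Lemma \ref{lem: units}, we have $u = \kappa \ell$ with $\kappa \in \wh{K}$ and $\ell \in \wh{L}$. The lowest order terms of $\kappa$ and $\ell$ have product $1$. Dividing each series by its lowest order term, we get
\[ u = (1 + \alpha t + \cdots)(1 + \beta t + \cdots) \]
with $\alpha \in K$ and $\beta \in L$. So $u_1 = \alpha + \beta$.
\end{proof}

\section{Criteria for internality}\label{sec: criteria}

\subsection{First integrals after base change}\label{subsec: descent}

Fix a differential field $L \supset F$ and a solution $a$ of \eqref{sys} generic over $L$. Put
\[ K = F(a), \qquad M = L(a). \]
These are differential fields, $L[a]$ is a polynomial ring, and $K$ and $L$ are linearly disjoint over $F$. The first integrals of \eqref{sys} over $L$ are the elements of $C_M$. We first show that their cofactors split.

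\begin{proposition}\label{prop: split}
Let $c \in C_M$, and write $c = P/Q$ with $P, Q \in L[a]$ relatively prime. Then there are $\alpha \in K$ and $\beta \in L$ such that
\[ P' = (\alpha + \beta) P \quad \text{and} \quad Q' = (\alpha + \beta) Q. \]
\end{proposition}

\begin{proof}
Let $B \subset \wh{M}$ be the ring of Lemma \ref{lem: laurent}. We first check that the fraction $P/Q$ is still in lowest terms over $B$. Comparing coefficients of powers of $t$ shows that $a$ is algebraically independent over $\wh{L}$. Therefore $\wh{L}[a]$ is free over $L[a]$, and
\[ B = \wh{K} \otimes_{\wh{F}} \wh{L} = \wh{K} \otimes_{\wh{F}[a]} \wh{L}[a]. \]
The field $\wh{K}$ is flat over its subring $\wh{F}[a]$, so $B$ is flat over $\wh{L}[a]$, and hence over $L[a]$. By unique factorization, multiplication by $P$ is injective on $L[a]/(Q)$. By flatness, it is injective on $B/QB$.

Now extend $\delta$ to $\wh{M}$ coefficientwise, so that $\delta(t) = 0$, and let
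\[ \sigma = \exp(t\delta) = \sum_{n \geq 0} \frac{t^n}{n!} \delta^n. \]
By the Leibniz rule, $\sigma$ is an automorphism of the field $\wh{M}$, with inverse $\exp(-t\delta)$. Both $\sigma$ and $\sigma^{-1}$ preserve $\wh{K}$ and $\wh{L}$, hence $B$. They also fix $c$, which gives
\[ P \, \sigma^{\pm 1}(Q) = Q \, \sigma^{\pm 1}(P) \in QB. \]
By the first paragraph, $\sigma(Q) = uQ$ and $\sigma^{-1}(Q) = vQ$ for some $u, v \in B$. Applying $\sigma$ to the second equality yields $\sigma(v) u = 1$. So
\[ u = \frac{\sigma(Q)}{Q} = 1 + \frac{Q'}{Q} t + \cdots \]
is a unit of $B$, and Lemma \ref{lem: laurent} gives $Q'/Q = \alpha + \beta$ with $\alpha \in K$ and $\beta \in L$. Finally, $P' = cQ' = (\alpha + \beta)P$.
\end{proof}

\begin{example}
Let $a$ and $b$ be independent generic solutions of $y' = y^3$, and $L = F(b)$. Then $a^{-2} - b^{-2} = (b^2 - a^2)/a^2b^2$ is a constant, with cofactor $2a^2 + 2b^2$. On the other hand, the factor $b - a$ of its numerator has cofactor $a^2 + ab + b^2$, which is not in $K + L$. So the proposition does not extend to arbitrary Darboux polynomials.
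\end{example}

Linear algebra now brings us back from $L$ to $F$.

\begin{proposition}\label{prop: descent}
Every constant of $M$ belongs to $LK_{\mathrm{b}}$.
\end{proposition}

\begin{proof}
Let $c = P/Q$, $\alpha$ and $\beta$ be as in Proposition \ref{prop: split}. Fix an $F$-basis $(e_j)$ of $L$, which is also linearly independent over $K$. Write $P = \sum P_j e_j$ and $Q = \sum Q_j e_j$ with $P_j, Q_j \in F[a]$. Let $V \subset K$ be the $F$-span of the $P_j$ and $Q_j$. It is non-zero and finite dimensional.

The equation $Q' = (\alpha + \beta)Q$ can be rewritten as
\begin{equation}\label{eq: coordinates}
\sum_j (Q_j' - \alpha Q_j) \, e_j = \sum_j Q_j \, (\beta e_j - e_j').
\end{equation}
Each $\beta e_j - e_j'$ lies in $L$, so is an $F$-linear combination of basis elements. Comparing coordinates gives $Q_j' - \alpha Q_j \in V$, and the same holds for the $P_j$. Hence $\delta - \alpha$ is an $F$-linear endomorphism of $V$.

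Let $v \in V$ be an eigenvector of this endomorphism, with eigenvalue $\mu \in F$. For all $w \in V$ we have
\[ \left( \frac{w}{v} \right)' = \frac{w' - \alpha w - \mu w}{v} \in v^{-1}V. \]
So $v^{-1}V \subset K_{\mathrm{b}}$ by Lemma \ref{lem: finite}, and
\[ c = \frac{\sum_j (P_j/v) \, e_j}{\sum_j (Q_j/v) \, e_j} \in LK_{\mathrm{b}}. \qedhere \]
\end{proof}

\subsection{The main theorem}

We can now prove the theorem of the introduction.

\begin{theorem}\label{theo: main}
Let $F$ be an algebraically closed field of constants, and $p$ the generic type of \eqref{sys}. Then $p$ is almost $\calC$-internal if and only if $F(x_1, \dots, x_k)$ has a transcendence basis $g_1, \dots, g_k$ over $F$ in which each $g_i$ satisfies one of the following:
\begin{itemize}
\item $\calL_X(g_i) = \lambda_i g_i$, with $\lambda_i \in F$,
\item $\calL_X(g_i) = 1$.
\end{itemize}
Given any such basis, $p$ is weakly $\calC$-orthogonal if and only if the $\lambda_i$ are linearly independent over $\mathbb{Q}$ and the second case occurs at most once.
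\end{theorem}

\begin{proof}
Suppose that $L$ witnesses almost $\calC$-internality. Take $a$ generic over $L$, and let $K = F(a)$ and $M = L(a)$. By Proposition \ref{prop: descent}, the field $N = LK_{\mathrm{b}}$ satisfies $C_M \subset N \subset M$. The tuple $a$ is algebraic over $L\calC \subset N\calC$, hence over $N$ by Fact \ref{fact: disjoint}. So $N$ has transcendence degree $k$ over $L$. As $N$ is generated over $L$ by the basic elements of $K$, we can choose a transcendence basis $g_1(a), \dots, g_k(a)$ among them. The $g_i$ are as required.

Conversely, suppose that the $g_i$ are given, and fix $b \models p$. For any $a \models p$ and any $i$, either $g_i(a)/g_i(b)$ or $g_i(a) - g_i(b)$ is a constant, so $g_i(a) \in F(b)\calC$. Since $a$ is algebraic over $F(g_1(a), \dots, g_k(a))$, the field $L = F(b)$ witnesses almost $\calC$-internality.

Finally, $a$ and $(g_1(a), \dots, g_k(a))$ are interalgebraic over $F$, so one of these $k$-tuples is algebraically independent over $\calC$ if and only if the other is. The last assertion is therefore Lemma \ref{lem: independence}.
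\end{proof}

\section{Applications}\label{sec: applications}

Proposition \ref{prop: descent} has no internality hypothesis, so it applies to every system \eqref{sys}. The first part of the next corollary recovers \cite[Corollary 3.8]{EJ}. The second is a characterization of internality, as asked for in \cite[Remark 3.6]{EJ}, though we do not claim the birational form suggested there.

\begin{corollary}
Let $K = F(x_1, \dots, x_k)$, with the derivation $\calL_X$. Then:
\begin{enumerate}
\item $p$ is orthogonal to $\calC$ if and only if $K_{\mathrm{b}} = F$,
\item $p$ is $\calC$-internal if and only if $K_{\mathrm{b}} = K$.
\end{enumerate}
\end{corollary}

\begin{proof}
Fix $b \models p$. For any $a \models p$, identifying $K$ with $F(a)$, we have $K_{\mathrm{b}} \subset F(b)\calC$, as in the proof of Theorem \ref{theo: main}. So if $K_{\mathrm{b}} = K$, then $p$ is $\calC$-internal. If $K_{\mathrm{b}} \neq F$, then no $a \models p$ is algebraically independent over $F(b)\calC$, and $p$ is not orthogonal to $\calC$.

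Now let $a$ be generic over some $L$. By Proposition \ref{prop: descent} and Fact \ref{fact: disjoint}, the fields $L(a)$ and $LK_{\mathrm{b}}\calC$ are linearly disjoint over $LK_{\mathrm{b}}$. If $K_{\mathrm{b}} = F$, it follows that $a$ is algebraically independent over $L\calC$, which proves (1). If $L$ witnesses internality, it follows that $K \subset L(a) \cap LK_{\mathrm{b}}\calC = LK_{\mathrm{b}}$. But $K$ and $L$ are linearly disjoint over $F$, so $K \cap LK_{\mathrm{b}} = K_{\mathrm{b}}$. This proves (2).
\end{proof}

\section{Remarks on generalizations}\label{sec: generalizations}

Section 5 of \cite{EJ} proposes two extensions of the theorem: to vector fields on other varieties, and to non-autonomous systems. It is easy to see how each affects our argument.

The essential use of affine space is unique factorization in $L[a]$, which lets us put a first integral in lowest terms. Some hypothesis of this kind is needed: a non-zero invariant vector field on an elliptic curve is $\calC$-internal, but its basic functions have no poles, so they all lie in $F$. For arbitrary varieties we refer to \cite{KS1}.

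By contrast, the assumption that $\delta$ vanishes on $F$ is used neither in Proposition \ref{prop: split} nor in comparing coordinates in \eqref{eq: coordinates}. So let $F$ be any algebraically closed differential field. Call $(w_0, \dots, w_n)$ a \emph{Riccati tuple} if $w_0 = 1$ and there is a matrix $A = (A_{ij})$ over $F$ such that
\[ w_i' = \sum_j A_{ij} w_j - w_i \sum_j A_{0j} w_j \qquad \text{for all } i. \]

\begin{proposition}
Let $F$ be an algebraically closed differential field, $p$ the generic type of \eqref{sys}, and $a \models p$. Let $R$ be the field generated over $F$ by all Riccati tuples in $F(a)$. Then $p$ is almost $\calC$-internal if and only if $F(a)$ is algebraic over $R$.
\end{proposition}

\begin{proof}
Suppose that $L$ witnesses almost internality. We may take $a$ generic over $L$. Given a constant $c = P/Q$ of $L(a)$, define $V$ as in Proposition \ref{prop: descent}, and choose a basis $v_0, \dots, v_n$ of $V$ among the $P_j$ and $Q_j$. By \eqref{eq: coordinates} and its analogue for $P$, we have $v_i' = \alpha v_i + \sum_j A_{ij} v_j$ for some $A_{ij} \in F$. So the $v_i/v_0$ form a Riccati tuple, and $c \in LR$. By Fact \ref{fact: disjoint}, the tuple $a$ is algebraic over $LR$. Hence $R$ has transcendence degree $k$ over $F$.

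Conversely, let $w$ be any Riccati tuple with matrix $A$. Choose $z_0 \neq 0$ in $\calU$ with $z_0' = z_0 \sum_j A_{0j} w_j$. Then $z = z_0 w$ satisfies $z' = Az$, so it is a $\calC$-linear combination of the columns of a fixed fundamental matrix of this linear system, and $w_i = z_i/z_0$. If $a$ is algebraic over $R$, then it is algebraic over $F$ and finitely many Riccati tuples. The entries of the corresponding fundamental matrices generate over $F$ a differential field witnessing almost internality.
\end{proof}

Galois theory gives related, and in some cases sharper, descriptions. For $k = 1$, a theorem of Jaoui and Moosa \cite[Proposition 6.5]{JM} shows that one scalar Riccati equation is enough, as explained in \cite[Section 5]{EJ}. Riccati equations of higher order appear in \cite[Theorem 1.1]{KS1}.

\end{document}
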